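# Layered wheels from polygons on a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sintiari and Trotignon constructed theta-free graphs of large girth, and (even hole, $K_4$, pyramid)-free graphs with no short hole, whose treewidth and rankwidth are arbitrarily large. We give a short proof of both results, with all the original bounds. Our graphs are intersection graphs of polygons inscribed in a circle. A pigeonhole argument excludes thetas and pyramids together, and a sum of arc lengths excludes even holes.

## 1. Introduction

Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and "free" refers to induced subgraphs. A *hole* is an induced cycle of length at least four. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them.

A *theta* consists of three internally disjoint paths of length at least two between two vertices $a,b$, with no other edges. A *pyramid* consists of a triangle $b_1b_2b_3$, another vertex $a$, and three paths from $a$ to $b_1,b_2,b_3$, with no other edges. These paths are disjoint except at $a$, and at least two of them have length at least two.

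Write $\mathrm{tw},\mathrm{pw},\mathrm{rw},\mathrm{cw}$ for treewidth, pathwidth, rankwidth and cliquewidth. We prove the main result of Sintiari and Trotignon [1, Theorems 2.2 and 2.3].

**Theorem.** *For all integers $l\ge1$ and $k\ge4$ there are graphs $G_{\mathsf T}$ and $G_{\mathsf E}$ such that:*

1. *$G_{\mathsf T}$ is theta-free and has girth at least $k$.*
2. *$G_{\mathsf E}$ is (even hole, $K_4$, pyramid)-free, and all its holes have length at least $k$.*
3. *Each $G\in\{G_{\mathsf T},G_{\mathsf E}\}$ satisfies $l\le \mathrm{tw}(G)\le \mathrm{pw}(G)\le 2l$ and*
$$l\le \mathrm{rw}(G)\le \mathrm{cw}(G)\le 3\cdot2^{\mathrm{tw}(G)}-1\le 3\cdot 2^{2l}-1\le |G|.$$

**Previous work.** The proof in [1] constructs two families of *layered wheels*. It excludes thetas, even holes and pyramids by three separate minimal-counterexample arguments, with fourteen claims in all. The rankwidth bound needs a further "uniform" subfamily and estimates on the sizes of its layers.

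I know of no other proof of the theorem. Later variants of layered wheels [2, 3] serve other purposes. The simple construction of Chudnovsky, Fischer, Hajebi, Spirkl and Walczak [4] has large girth and treewidth, but it contains thetas, and hence even holes. Triangles cannot be avoided in part 2, since (even hole, triangle)-free graphs have treewidth at most 5 [5], and in fact at most 4 [6].

**What is new.** We represent the graphs by inscribed polygons and prove two general criteria, Lemmas 2 and 3, that make no reference to layers. Their hypotheses concern only a vertex and a few of its neighbours. We therefore never follow a theta, a pyramid or an even hole through the layers. One construction, with two choices of a small pattern, gives both graphs. The rankwidth bound follows directly, without uniformity. The proof also shows that both graphs can be taken to be polygon-circle graphs.

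**What is borrowed.** The following come from [1] and are reproved here: the layer-by-layer scheme, its clique minor, the argument against short holes, the use of intervals for pathwidth, and the "fuzzy triangular" matrix in the last step. Our pattern $\mathsf E$ is a compressed form of the eleven-zone box of [1].

Polygon-circle graphs are a classical class; see [7]. Lemma 1 expresses their well-known closure under edge contraction, and I claim no novelty for representing their holes by circular arcs. Geometry has appeared in this subject before. McCarty and Trotignon observed that layered wheels are string graphs (see [3]), and sparse circle graphs of large treewidth appear in [8].

We use only these general facts without proof:

- $\mathrm{tw}\le\mathrm{pw}$, and a $K_{l+1}$ minor forces $\mathrm{tw}\ge l$.
- $\mathrm{rw}\le\mathrm{cw}$ [9] and $\mathrm{cw}\le3\cdot2^{\mathrm{tw}-1}$ [10]. These serve only to place cliquewidth in the chain of part 3.

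## 2. Two criteria

A *model* consists of a circle of integer length $n$, with equally spaced *positions* $1,\dots,n$, and finitely many vertices $v$, each with a nonempty set $S_v$ of positions. We call these positions the *pins* of $v$, and say that $v$ *owns* them. Put $S_X=\bigcup_{v\in X}S_v$.

Two nonempty sets of positions are *separated* if they lie in disjoint arcs. In the *graph of the model*, distinct vertices $u,v$ are adjacent unless $S_u$ and $S_v$ are separated. Equivalently, they are adjacent when the convex hulls of $S_u$ and $S_v$ meet. In particular, they are adjacent if they share a pin, or if they have four pins in the cyclic order $u,v,u,v$.

A *gap* of $S$ is one of the open arcs left when $S$ is removed from the circle. Thus $S$ and $T$ are separated exactly when $T$ lies in one gap of $S$. A *mixed gap* of $S,T$ is a gap of $S\cup T$ with one end in $S\setminus T$ and the other in $T\setminus S$. A point is *between* $S$ and $T$ if it lies in a mixed gap.

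If $S$ and $T$ are separated, the circle splits into four consecutive arcs: a closed arc $\alpha\supseteq S$, a mixed gap, a closed arc $\beta\supseteq T$, and another mixed gap. Here $\alpha$ is the complement of the gap of $S$ containing $T$, and symmetrically for $\beta$.

**Lemma 1.** *If $X$ and $Y$ are connected and anticomplete, then $S_X$ and $S_Y$ are separated.*

*Proof.* Suppose a set $S$ is separated from $S_x$ for every $x\in X$. Adjacent vertices of $X$ have their pins in the same gap of $S$, so $S$ is separated from $S_X$. Apply this with $S=S_y$ for each $y\in Y$. Then apply the same argument to $Y$, with $S=S_X$. ∎

**Lemma 2.** *The graph of a model is (theta, pyramid)-free if the following holds.*

> **(Between)** *Whenever $A,B$ are nonempty anticomplete cliques in the neighbourhood of a vertex $x$, some pin of $x$ is between $S_A$ and $S_B$.*

*Proof.* Given an induced theta, put $B=\{b\}$ and let $Q_1,Q_2,Q_3$ be the interiors of its paths. Given an induced pyramid, label it so that $a$ is adjacent to neither $b_2$ nor $b_3$. Put $B=\{b_2,b_3\}$, and obtain $Q_1,Q_2,Q_3$ by deleting $a$ and $B$ from its paths. In both cases $B$ is a clique anticomplete to $\{a\}$. The $Q_i$ are connected and pairwise anticomplete, and each has an edge to $a$ and an edge to $B$.

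By Lemma 1, the circle splits into arcs $\alpha\supseteq S_a$ and $\beta\supseteq S_B$ and two mixed gaps. Each $Q_i$ has a pin in $\alpha$ and a pin in $\beta$, because it has edges to $a$ and to $B$.

We claim that each $Q_i$ also has a pin in a mixed gap. Suppose not. As $Q_i$ is connected, some $x\in Q_i$ has pins in both $\alpha$ and $\beta$. Then $S_x$ is separated from neither $S_a$ nor $S_B$. So $x$ is adjacent to $a$, and $C=B\cap N(x)$ is nonempty by Lemma 1.

For nonempty $D\subseteq B$, let $\beta_D$ be the complement of the gap of $S_D$ containing $S_a$. The arcs of adjacent vertices intersect, so $\beta=\bigcup_{y\in B}\beta_{\{y\}}$. By (Between), $x$ has a pin $s$ outside $\alpha\cup\beta_C$. For $y\in B\setminus C$, Lemma 1 applied to $\{y\}$ and $\{a,x\}$ gives $s\notin\beta_{\{y\}}$. Hence $s\notin\alpha\cup\beta$, which proves the claim.

There are three sets $Q_i$ and only two mixed gaps. So two of them, $Q_i$ and $Q_j$, have pins $s_i,s_j$ in the same mixed gap, say with $s_i$ met first on the way from $\alpha$ to $\beta$. A pin of $Q_j$ in $\alpha$, then $s_i$, then $s_j$, and then a pin of $Q_i$ in $\beta$ alternate around the circle. This contradicts Lemma 1. ∎

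**Lemma 3.** *The graph of a model has no even hole if the following holds.*

> **(Odd)** *The circle has odd length. Every gap of every $S_v$ has odd length. For every edge $uv$, every mixed gap of $S_u,S_v$ has even length.*

*Proof.* Let $v_1\dots v_h$ be a hole, with indices modulo $h$. Deleting $v_i$ and its two neighbours leaves a nonempty path. By Lemma 1, the pins of this path lie in one gap of $S_{v_i}$. Let $\alpha_i$ be the complementary closed arc. Its length $|\alpha_i|$ is even.

If $v_i,v_j$ are distinct and nonadjacent, then $\alpha_i,\alpha_j$ are the two closed arcs of the separated pair $S_{v_i},S_{v_j}$, so they are disjoint. If $v_i,v_j$ are adjacent, their arcs meet. Thus the intersection graph of the arcs is the hole. In particular, no point lies in three arcs. The arcs also cover the circle. Otherwise they would be intervals of a line, and the two neighbours of the interval ending first would meet.

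Neither of $\alpha_i,\alpha_{i+1}$ contains the other, since each meets an arc that the other misses. Their union is not the whole circle, since it misses $\alpha_{i+2}\cap\alpha_{i+3}$. The complement of their union is therefore a mixed gap of $S_{v_i},S_{v_{i+1}}$, and has even length. So $|\alpha_i\cup\alpha_{i+1}|$ is odd, and hence $|\alpha_i\cap\alpha_{i+1}|$ is odd. By inclusion–exclusion,
$$n=\sum_{i=1}^h|\alpha_i|-\sum_{i=1}^h|\alpha_i\cap\alpha_{i+1}|\equiv h \pmod 2 .$$
As $n$ is odd, so is $h$. ∎

## 3. The construction

Fix an odd integer $d\ge\max\{k,2l+1\}$, so $d\ge5$. Fix one of the following two patterns.

| Pattern | $m$ | $U$ | $V$ | $W$ |
|---|---|---|---|---|
| $\mathsf T$ | $5$ | $\{\pm1,\pm3\}$ | $\{0\}$ | not used |
| $\mathsf E$ | $19$ | $\{0,\pm1,\pm2,\pm7,\pm8,\pm9,\pm10\}$ | $\{-1,\pm4,\pm5\}$ | $\{1,\pm4,\pm5\}$ |

To *expand* the circle by an odd factor $f$, replace each position $p$ by a *block* of $f$ consecutive positions, keeping the order. Write $p^*$ for the middle position of this block.

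Start with one position, owned by one vertex. This vertex forms the layer $P_0$. For $i=1,\dots,l$, perform two steps.

**Stretch.** Expand by $3d$, and replace each pin $p$ of each vertex by the *triple* $p^*+\{-d,0,d\}$. Now distinct owned positions are at distance at least $d$, and the first and last positions have no owner.

**Add a layer.** Let $1,\dots,n$ be the positions of the stretched model, and expand by $m$.

- For each owned $p$, replace the pin $p$ of one owner by $p^*+V$. If there is a second owner, replace its pin $p$ by $p^*+W$.
- For each $p$ with $1<p<n$, add a new vertex $u_p$ with pins $p^*+U$. These vertices form the layer $P_i$.

The *window* $J_p$ is the interval from the first to the last pin of $u_p$. It is the block of $p$ together with one more position on each side. The diagram shows all pins in $J_p$; ignore the rows of vertices that do not exist.

```
                  Pattern T       Pattern E
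offset           -3     0     3  -10       -5         0         5         10
u_(p-1)           . x . . . . .   x x . . . . . . . . . . . . . . . . . . .
u_p               x . x . x . x   x x x x . . . . x x x x x . . . . x x x x
u_(p+1)           . . . . . x .   . . . . . . . . . . . . . . . . . . . x x
1st owner of p    . . . x . . .   . . . . . x x . . x . . . . x x . . . . .
2nd owner of p                    . . . . . x x . . . . x . . x x . . . . .
```

By induction, a position has at most one owner in pattern $\mathsf T$ and at most two in pattern $\mathsf E$. So the construction is well defined. Let $G_{\mathsf T}$ and $G_{\mathsf E}$ be the graphs of the final models.

Neither step changes adjacency between existing vertices. Two vertices that shared a pin still share one. For any other pair, the cyclic order of their pins is unchanged apart from repetitions.

The ends of consecutive windows alternate, and nonconsecutive windows are disjoint. So $u_p$ and $u_q$ are adjacent exactly when $|p-q|=1$.

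An old vertex that did not own $p$ has no pin in $J_p$. An owner of $p$ has a pin strictly inside $J_p$ and, because of the stretch, a pin outside it. So **the old neighbours of $u_p$ are exactly the owners of $p$**.

Call a neighbour *earlier* if it lies in a layer of smaller index. We have shown the following.

- **(L1)** Each layer induces a path, and each vertex has a neighbour in every later layer.
- **(L2)** The earlier neighbours of a vertex form a clique, of size at most one in $G_{\mathsf T}$ and at most two in $G_{\mathsf E}$.
- **(L3)** Two vertices of the same layer that both have earlier neighbours are at distance at least $d$ along that layer.

## 4. Checking the criteria

**Lemma 4.** *With either pattern, (Between) holds after every step.*

*Proof.* It holds initially, and stretching clearly preserves it. Suppose a layer has just been added, and let $x,A,B$ be as in (Between).

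*Case 1: $x=u_p$ is new.* The owners of $p$ form a clique, so one of $A,B$ contains none of them. By symmetry, assume $A=\{u_{p+1}\}$. Then $B$ consists of vertices among $u_{p-1}$ and the owners of $p$. Take the pin $s=p^*+1$ of $x$ in pattern $\mathsf T$, or $s=p^*+7$ in pattern $\mathsf E$. Both $A$ and $B$ have pins in $J_p$. Those of $B$ lie to the left of $s$ and those of $A$ to its right. So $s$ is between $S_A$ and $S_B$.

*Case 2: $x$ is old.* Define the *trace* of an old vertex to be its set of pins in the stretched model, and the trace of a new neighbour $u_p$ of $x$ to be $\{p\}$. Let $\tau_A$ and $\tau_B$ be the unions of the traces over $A$ and over $B$. They are disjoint, because $u_p$ and the owners of $p$ form a clique.

The windows of owned positions are pairwise disjoint and occur in the order of those positions. The pins of a vertex of $A\cup B\cup\{x\}$ lie in the windows indexed by its trace, with at least one in each. It therefore suffices to find a pin of $x$ between $\tau_A$ and $\tau_B$ in the stretched model.

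If $A$ contains old vertices, then $\tau_A$ is the union of their traces, since $u_p\in A$ forces them to own $p$. Otherwise, (L3) gives $A=\{u_p\}$ for some pin $p$ of $x$. The same holds for $B$. If both contain old vertices, apply the induction hypothesis to their old parts.

We may thus assume $\tau_A=\{p\}$, where $p$ belongs to a triple of pins of $x$. The set $\tau_B$ is either a single position or a union of other triples. So the triple of $p$ has a member $q\ne p$ in the same gap of $\tau_B$ as $p$. This $q$ is between $\{p\}$ and $\tau_B$. ∎

**Lemma 5.** *With pattern $\mathsf E$, (Odd) holds after every step.*

*Proof.* It holds initially. All expansion factors are odd, so the length $N$ of the circle after any step is odd.

*Old vertices and edges.* A step with expansion factor $f$ replaces each pin $p$ by $p^*+D$, where $D$ is $\{-d,0,d\}$, $V$ or $W$. The extreme elements of $D$ are $\pm r$, with $r=d$ for a stretch and $r=5$ otherwise. A gap of $S_v$, or of $S_v\cup S_w$, of length $t$ thus becomes a gap of length $ft-2r\equiv t\pmod 2$. Its ends have the same old owners as before.

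All other gaps of these sets lie inside blocks. Those of $S_v$ are odd, because consecutive elements of $D$ differ by odd numbers. The only mixed ones are the gaps $(p^*-1,p^*+1)$ between $p^*+V$ and $p^*+W$, which have length two.

*A new vertex $u_p$.* Consecutive elements of $U$ differ by odd numbers, and the remaining gap has odd length $N-20$.

*An edge $u_pu_{p+1}$.* The two pins in $J_p\cap J_{p+1}$ are shared. So the only mixed gap is the complement of $J_p\cup J_{p+1}$, which has even length $N-39$.

*An edge $u_pv$ with $v$ old.* The mixed gaps inside $J_p$ have offsets $(-7,-5)$, $(-4,-2)$, $(2,4)$ and $(5,7)$, so they have length two. The other two run from an end of $J_p$ to the next pin of $v$ outside $J_p$. Each is an odd gap of $S_v$ shortened by five, so its length is even. ∎

## 5. Proof of the theorem

By Lemmas 2 and 4, both graphs are (theta, pyramid)-free. By Lemmas 3 and 5, $G_{\mathsf E}$ has no even hole. Let $G$ be either graph.

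**Short cycles and cliques.** Let $H$ be an induced cycle, let $P_i$ be the last layer it meets, and let $Q$ be a component of $H\cap P_i$. By (L1), $Q$ is a path. If it has two distinct ends, both have earlier neighbours, so $H$ has length greater than $d\ge k$ by (L3). Otherwise $Q$ is one vertex with two earlier neighbours in $H$. Then (L2) shows that $H$ is a triangle and $G=G_{\mathsf E}$.

So all holes have length at least $k$, and $G_{\mathsf T}$ has no triangle. Moreover, every triangle has just one vertex in its last layer. A $K_4$ would therefore have a vertex with three earlier neighbours, contrary to (L2). This proves parts 1 and 2.

**Size.** We have $|P_l|=(3d)^lm^{l-1}-2$. Hence $|G|\ge15^l-1\ge3\cdot2^{2l}-1$.

**Treewidth.** By (L1), contracting each layer gives $K_{l+1}$. So $\mathrm{tw}(G)\ge l$.

**Pathwidth.** The *span* of $v$ is the interval $[\min S_v,\max S_v]$ in the final model. For each position, in order, form the bag of vertices whose spans contain it. Adjacent vertices have intersecting spans, so this is a path decomposition.

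Nonconsecutive vertices of a layer have disjoint spans, since their windows were disjoint and later steps preserve order. A bag thus contains at most two vertices of each of $P_1,\dots,P_l$, and at most one of $P_0$. So $\mathrm{pw}(G)\le2l$.

**Rankwidth.** A rank decomposition is a tree whose internal nodes have degree three and whose leaves are the vertices of $G$. Each edge of the tree partitions the vertices of $G$ into two sets $X,Y$. To prove $\mathrm{rw}(G)\ge l$, we must find in every such tree an edge whose $X\times Y$ adjacency matrix has rank at least $l$ over $\mathbb F_2$.

The path $P_1$ has $3d-2>6l$ vertices, so it contains a stable set $Z$ of size $3l$. For $z\in Z$, let $C_z$ consist of $z$ and its neighbours in later layers. This set is connected and meets each of $P_1,\dots,P_l$.

The sets $C_z$ are pairwise anticomplete. Otherwise some $C_z\cup C_{z'}$ contains an induced path from $z$ to $z'$. Take an interior vertex of this path in the latest possible layer. Its two neighbours on the path are earlier by (L3), and hence adjacent by (L2), a contradiction.

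Some edge of the tree has at least $l$ vertices of $Z$ on each side. Otherwise, direct every edge away from its side with fewer than $l$ of them, and consider a node with no outgoing edge. It gives $|Z|\le3(l-1)$ if it is internal and $|Z|\le l$ if it is a leaf, both false. Let $X,Y$ be the partition given by such an edge.

Suppose $l$ of the sets $C_z$ meet both $X$ and $Y$. Choosing an edge from $X$ to $Y$ in each gives an $l\times l$ identity submatrix, and we are done.

Otherwise some $C_z$ lies in $X$ and another lies in $Y$. Each $P_i$ with $1\le i\le l$ then contains an edge $x_iy_i$ with $x_i\in X$ and $y_i\in Y$. Let $M_i$ be the submatrix with rows $x_1,\dots,x_i$ and columns $y_1,\dots,y_i$. By (L3), one of $x_i,y_i$ has no earlier neighbour, so the last row or the last column of $M_i$ is $(0,\dots,0,1)$. By induction $\det M_i=1$ for every $i$, and $M_l$ has rank $l$.

Thus $\mathrm{rw}(G)\ge l$. The remaining inequalities of part 3 follow from the general facts listed in Section 1. ∎
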